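\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}
\def\ZZ{\mathbb{Z}}
\newcommand{\RFA}{\mathrm{RFA}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\op}[1]{\mathtt{#1}}
\newcommand{\MM}{\mathcal{M}}

\title{The torsion problem for finite-state automata on solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider reversible finite-state automata walking on a read-only tape indexed by a finitely generated group $G$. For $G=\ZZ^d$, Barbieri, Kari and Salo proved that the torsion problem of these automata is decidable exactly when $d=1$. We extend this dichotomy to all nilpotent-by-polycyclic groups, and hence to all metabelian groups, as well as to solvable groups that are linear or torsion-free. The problem is decidable if $G$ is virtually cyclic, and otherwise it is undecidable already in a finitely generated group of automata. In particular, it is undecidable on the lamplighter group. We also show that the dichotomy fails in derived length three: there is a solvable group of that length which maps onto the lamplighter group and on which the torsion problem is decidable.
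\end{abstract}

\section{Introduction}

\subsection{Finite-state automata and their generalization}

A Turing machine that never writes on its tape is a finite-state automaton. The reversible ones form a group, which in the case of one state is the topological full group of the full shift. In \cite{BKS16}, and in its extended version \cite{BKS25}, Barbieri, Kari and Salo study the \emph{torsion problem} of this group: does a given automaton have finite order? They show that it is decidable when the tape is $\ZZ$, and undecidable when the tape is $\ZZ^d$ with $d\geq2$.

The tape can equally well be any finitely generated group, and one may ask where the boundary then lies. Undecidability passes to every group containing $\ZZ^2$. Among solvable groups this leaves many cases open. The simplest is the lamplighter group $L=(\ZZ/2\ZZ)\wr\ZZ$, which has Hirsch length one, just as $\ZZ$ does.

\subsection{Our results and comparisons with earlier work}

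Write $\RFA(G,n,k)$ for the group of reversible finite-state automata on $G$ with $n$ symbols and $k$ states.

\begin{theorem}\label{thm:A}
Let $G$ be a finitely generated group which either has a nilpotent normal subgroup with virtually polycyclic quotient, or is solvable and torsion-free. Let $n\geq2$ and $k\geq1$.
\begin{enumerate}
\item If $G$ is virtually cyclic, the torsion problem of $\RFA(G,n,k)$ is decidable.
\item Otherwise $\RFA(G,n,k)$ has a finitely generated subgroup with undecidable torsion problem, and so does $\RFA(G',n,k)$ for every $G'\geq G$.
\end{enumerate}
\end{theorem}

This covers all finitely generated metabelian groups and, by the Lie--Kolchin--Mal'cev theorem, all finitely generated virtually solvable linear groups over any field. The natural guess is that it holds for every finitely generated solvable group. Our second result disproves this.

\begin{theorem}\label{thm:B}
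There is a two-generated, residually finite, solvable group $G$ of derived length three which maps onto $L$, and for which the torsion problem of $\RFA(G,n,k)$ is decidable for all $n,k$. One can even decide whether finitely many given automata generate a finite group. The group $G$ has a normal metabelian subgroup of exponent dividing $4$ with quotient $\ZZ$.
\end{theorem}

Thus the dichotomy holds for all finitely generated groups of derived length at most $\ell$ if and only if $\ell\leq2$. Also, the word `nilpotent' in Theorem~\ref{thm:A} can be replaced neither by `metabelian' nor by `locally nilpotent'.

The undecidability proof in \cite{BKS16} uses Kari's theorem on snake tilings \cite{Ka03}, and the closest later work concerns snakes on groups. Aubrun and Bitar \cite{AuBi} prove decidability of snake problems on virtually free groups, and undecidability, for suitable generators, on a class containing the nilpotent groups that are not virtually cyclic. Barbieri and Bitar \cite{BaBi} reduce the domino problem to a snake problem on groups that admit a suitable space-filling tile set. The domino problem is known to be undecidable on Baumslag--Solitar groups \cite{AuKa} and on $L$ \cite{BaSa22}. This does not settle the torsion problem, because an automaton checks only the cells near its own path.

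In Section~\ref{sec:walk} we replace space-filling paths by a path that is forced to simulate a larger copy of itself. Self-simulation is the idea behind the fixed-point tile sets of Durand, Romashchenko and Shen \cite{DRS}. Our task is to carry it out along a single path that visits each cell a bounded number of times. In Section~\ref{sec:comp} we turn such paths into automata, adapting the direction bit and the commutator trick of \cite{BKS16}.

Bartholdi and Salo \cite{BaSa24} constructed a group that is not virtually free and has decidable snake problem. For Theorem~\ref{thm:B} we borrow their plan of building the group in stages, settling one instance at each stage. Their stages are virtually free groups, and no law is imposed on the limit. We show that a periodic escaping path can always be created by an abelian extension of $L$, so that the derived length never exceeds three.

\subsection{Preliminaries}

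We write $[m]=\{1,\dots,m\}$ and $[x,y]=xyx^{-1}y^{-1}$, and $\gamma_j$ denotes the $j$-th term of the lower central series. A word is read as a path by multiplying on the right, one letter at a time. Words are never reduced. For standard facts on solvable groups see \cite{LR}.

\begin{definition}
Let $\Sigma=\{0,\dots,n-1\}$ and $Q=[k]$. A \emph{local rule} consists of elements $u_1,\dots,u_l\in G$ and a map $f:\Sigma^l\times Q\to G\times Q$. It defines a \emph{finite-state automaton} $T$ on $\Sigma^G\times G\times Q$ by
\[ T(x,g,q)=(x,gs,q'),\qquad (s,q')=f(x(gu_1),\dots,x(gu_l),q). \]
The bijective automata form the group $\RFA(G,n,k)$.
\end{definition}

An instance of the torsion problem is a local rule of a bijective automaton, with group elements given as words. For a finitely generated subgroup, an instance is a word in its generators. If $G\leq G'$ and $n\geq2$, then $\RFA(G,2,1)$ embeds in $\RFA(G',n,k)$: keep the local rule, ignore the state, and read every nonzero symbol as $1$.

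We use two published results on decidability.

\begin{theorem}[\cite{BKS16,BKS25}]\label{thm:BKS}
Let $n\geq2$ and $k\geq1$. The torsion problem of $\RFA(\ZZ,n,k)$ is decidable, while $\RFA(\ZZ^2,n,k)$ has a finitely generated subgroup with undecidable torsion problem.
\end{theorem}

A \emph{tile set} is a finite set $D$ with relations $R_2\subseteq D^2$ and $R_3\subseteq D^3$. A \emph{triangle of depth $\ell$} is a family of tiles $d_{i,j}$, for $0\leq i\leq\ell$ and $0\leq j<2^i$, such that
\[ (d_{i,j},d_{i,j+1})\in R_2,\qquad (d_{i,j},d_{i+1,2j},d_{i+1,2j+1})\in R_3 \]
whenever these tiles are defined. By compactness, Kari's theorem on pentagonal Wang tiles in the hyperbolic plane gives the following.

\begin{theorem}[\cite{Ka07}]\label{thm:Kari}
It is undecidable whether a given tile set has triangles of every depth.
\end{theorem}

\section{A walk that simulates itself}\label{sec:walk}

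In this section we associate to a tile set a system of local constraints on a walk. We fix $c\geq1$, which will be a nilpotency class, and put
\[ \nu=c+6,\qquad N=2^\nu,\qquad m=2N(2c+1),\qquad J=[m]\times\{-c,\dots,c\}. \]
Elements of $[m]$ are \emph{layers} and elements of $J$ are \emph{tracks}. One step of a walk will be simulated by $N$ steps. Layers will distinguish the visits to a single position.

\subsection{Lamps and detours}

Let $F$ be the free group on $t$ and the letters $a_\mu$, $\mu\in J$, and let $U$ be the normal closure of the $a_\mu$. Put
\[ S=\{1,t^{\pm1}\}\cup\{a_\mu^{\pm1}:\mu\in J\},\qquad
\Gamma=F/\gamma_{c+1}(U),\qquad \Lambda=F/[U,U]. \]
The substitution
\[ \varphi(t)=t^2,\qquad \varphi(a_\mu)=ta_\mu t^{-1} \]
maps $U$ into $U$, so it defines endomorphisms of $\Gamma$ and $\Lambda$.

We have $\Lambda=\ZZ^J\wr\ZZ$. An element of $\Lambda$ consists of a site $h\in\ZZ$ and an integer value for each \emph{lamp} in $J\times\ZZ$, almost all values being zero. The letter $t$ increases $h$ by one, and $a_\mu$ adds one to the lamp $(\mu,h)$. An element is \emph{binary} if all its values are $0$ or $1$. We then write it as $(E,h)$, where $E$ is the set of lit lamps. Note that
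\[ \varphi(E,h)=(\{(\mu,2i+1):(\mu,i)\in E\},\,2h). \]
The lamps at even sites are therefore free, and we use them as name tags.

\begin{definition}
Let $g=(E,h)$ be binary and $\lambda\in[m]$. A binary element $y$ \emph{belongs to} $(g,\lambda)$ if it has the same lit lamps at odd sites as $\varphi(g)$, it has at most $2c+1$ lit lamps at even sites, and one of the latter is $((\lambda,j),2h)$ for some $j$.
\end{definition}

The odd lamps and one even lamp determine $(g,\lambda)$. Hence an element belongs to at most $2c+1$ pairs.

\begin{lemma}\label{lem:detour}
Let $s\in S$ and $\lambda,\lambda'\in[m]$, and put $b=a_{\lambda,0}$ and $b'=a_{\lambda',0}$. There is a word $w=w(s,\lambda,\lambda')$ over $S$, with $3|w|+17\leq N$, such that:
\begin{enumerate}
\item $bw=\varphi(s)b'$ in $\Gamma$;
\item if $g,gs\in\Lambda$ are binary, then every position on the path $w$ from $\varphi(g)b$ is binary and belongs to $(g,\lambda)$ or to $(gs,\lambda')$.
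\end{enumerate}
\end{lemma}

\subsection{Instructions and blocks}

Fix a tile set $D$. The sets of \emph{operations} and \emph{parameters} are
\[ O=\{\op{skip},\op{load},\op{check},\op{next},\op{test}_1,\dots,\op{test}_6\},
\qquad \Pi=O\sqcup S\sqcup[m]\sqcup D. \]
An \emph{instruction} is a tuple
\[ u=(o,\pi,s,\lambda,\lambda',d)\in O\times\Pi\times S\times[m]\times[m]\times D. \]
We call $s$ its \emph{move}, $\lambda$ and $\lambda'$ its \emph{entry} and \emph{exit layers}, and $d$ its \emph{tile}. Each of its six entries is itself a parameter.

The \emph{program} of $u$ is the following list of $N$ triples in $O\times\Pi\times S$, where $b,b',w$ are as in Lemma~\ref{lem:detour}. `Walk $z$' stands for one $\op{skip}$ for each letter of $z$, with that letter as its move. Unspecified parameters and moves are $1\in S$.
\begin{enumerate}
\item The triple $(o,\pi,b)$.
\item Walk $t$; $\op{check}$; walk $t^{-1}$.
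\item $\op{load}$; for $j=1,\dots,6$, $\op{test}_j$ with the $j$-th entry of $u$ as parameter; $\op{next}$.
\item Walk $w$; $\op{check}$.
\item Walk $w^{-1}t$; $\op{load}$.
\item Walk $t^{-1}w$; $\op{skip}$ repeated $N-3|w|-17$ times; walk $(b')^{-1}$.
\end{enumerate}

A \emph{block for $u$} is a tuple $\beta=(u;u_0,\dots,u_{N-1};\Delta)$. Here the $u_j$ are instructions whose first three entries spell the program of $u$, and whose layers are arbitrary. The last entry $\Delta$ is a triangle of depth $\nu$, whose top tile is the tile of $u$ and whose bottom row lists the tiles of $u_0,\dots,u_{N-1}$.

Let $P$ be the finite set of pairs $(\beta,j)$ with $\beta$ a block and $0\leq j<N$, and put $\iota(\beta,j)=u_j$. We make $P$ a directed graph. There are arrows $(\beta,j)\to(\beta,j+1)$ for $j<N-1$. If $\beta,\tilde\beta$ are blocks for $u,\tilde u$, there is an arrow $(\beta,N-1)\to(\tilde\beta,0)$ when both of the following hold:
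\begin{itemize}
\item the exit layer of $u$ is the entry layer of $\tilde u$;
\item in every row, the last tile of the triangle of $\beta$ and the first tile of the triangle of $\tilde\beta$ form a pair in $R_2$.
\end{itemize}

\subsection{Runs}

A walk has a control state and a register, and it reads a tape. All three take values in the same set $P$.

\begin{definition}\label{def:run}
A \emph{run} in $\Gamma$ consists of a tape $x:\Gamma\to P$ and a sequence $(p_i,g_i,r_i)\in P\times\Gamma\times P$ indexed by an interval of $\ZZ$. For consecutive indices $i,i+1$, writing $\iota(p_i)=(o,\pi,s,\dots)$, we require $p_i\to p_{i+1}$, $g_{i+1}=g_is$, and
\[
\begin{array}{ll}
r_{i+1}=r_i &\text{if } o=\op{skip},\\
r_{i+1}=x(g_i) &\text{if } o=\op{load},\\
r_{i+1}=r_i=x(g_i) &\text{if } o=\op{check},\\
r_i\to r_{i+1} &\text{if } o=\op{next},\\
r_{i+1}=r_i \text{ and the $j$-th entry of $\iota(r_i)$ is $\pi$}\quad &\text{if } o=\op{test}_j.
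\end{array}
\]
Runs in $\Lambda$ are defined likewise. Let $\lambda_i$ be the entry layer of $\iota(p_i)$. A run in $\Lambda$ is \emph{tidy} if all $g_i$ are binary, the pairs $(g_i,\lambda_i)$ are distinct, and the exit layer of $\iota(p_i)$ is $\lambda_{i+1}$ for consecutive indices.
\end{definition}

\begin{proposition}\label{prop:runs}
If there are arbitrarily long runs in $\Gamma$, then $D$ has triangles of every depth. If $D$ has triangles of every depth, then there are arbitrarily long tidy runs in $\Lambda$.
\end{proposition}

The first assertion uses only the relations of $\Gamma$, and the second only the binary elements of $\Lambda$. This is what lets one construction serve many groups.

\section{Computability aspects}\label{sec:comp}

\subsection{Groups with a lamp pair}

\begin{definition}
For $\tau,\alpha\in G$ put $\alpha_i=\tau^i\alpha\tau^{-i}$, $K=\langle\alpha_i:i\in\ZZ\rangle$ and $H=\langle\tau,\alpha\rangle$. We call $(\tau,\alpha)$ a \emph{lamp pair} if $K$ is nilpotent and the elements
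\[ \Big(\prod_{i\in E}\alpha_i\Big)\tau^h\qquad(E\subset\ZZ\text{ finite},\ h\in\ZZ) \]
are pairwise distinct in $\bar H=H/[K,K]$.
\end{definition}

The standard generators of $L$ form a lamp pair, and so do those of $\mathrm{BS}(1,2)$. The next lemma rests on an argument of Milnor \cite{Mi}.

\begin{lemma}\label{lem:pair}
A group as in Theorem~\ref{thm:A} is virtually cyclic, or contains $\ZZ^2$, or contains a lamp pair.
\end{lemma}

\begin{proposition}\label{prop:fg}
If $G$ contains a lamp pair, then $\RFA(G,2,1)$ has a finitely generated subgroup with undecidable torsion problem.
\end{proposition}

Together with Theorem~\ref{thm:BKS}, these give Theorem~\ref{thm:A}.

\subsection{A solvable group with decidable torsion problem}

The runs above rely on relations of unbounded length. An extension of $L$ by a finite elementary abelian group can break long relations while keeping the short ones. In Appendix~B we show that if an automaton can walk to infinity, then after such an extension it can do so periodically. A periodic walk is a finite certificate, and it survives all later extensions. Treating the automata one at a time gives Theorem~\ref{thm:B}.

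We do not characterize the solvable groups on which the torsion problem is decidable. In particular, we do not know whether one of them can have Hirsch length at least two. Nor do we know whether a finitely presented group on which the problem is decidable must be virtually free.

\section*{Appendix: Proofs}

\begin{proof}[of Lemma~\ref{lem:detour}]
Write $\varphi(s)$ as $t^{\pm2}$, as $ta_\mu^{\pm1}t^{-1}$, or as the empty word, and let $\delta\in\{0,\pm2\}$ be its exponent sum in $t$. For $1\leq j\leq c$ define the words
\begin{align*}
e&=b^{-1}\varphi(s)b', & \kappa_j&=a_{\lambda,j}\,t^\delta a_{\lambda',-j}\,t^{-\delta},\\
w_1&=\kappa_1\,e\,t^{-\delta}\kappa_1^{-1}t^\delta, &
w_j&=\kappa_j\,e\,w_{j-1}^{-1}\,\kappa_j^{-1}\,w_{j-1}\quad(j\geq2),
\end{align*}
and put $w=w_c$. We have $|w_1|\leq21$ and $|w_j|\leq2|w_{j-1}|+17$. Hence $|w|+17\leq19\cdot2^c$, and so $3|w|+17\leq N$.

The elements $et^{-\delta}$ and $\kappa_j$ lie in $U$, and in $F$ we have
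\[ ew_1^{-1}=[et^{-\delta},\kappa_1],\qquad ew_j^{-1}=[ew_{j-1}^{-1},\kappa_j]. \]
Thus $ew_j^{-1}\in\gamma_{j+1}(U)$. This gives $w=e$ in $\Gamma$, which is the first claim. It also gives $w_j=e$ in $\Lambda$ for every $j$.

Now let $g=(E,h)$ and $gs$ be binary. For $0\leq j\leq c$ consider the lamps
\[ z_j=((\lambda,j),2h),\qquad z'_j=((\lambda',-j),2h+\delta). \]
They lie at even sites, and they are distinct except that possibly $z_0=z'_0$. Along the path $e$ from $\varphi(g)b$, all positions are binary and the odd lamps are those of $\varphi(g)$ or of $\varphi(gs)$. At most one even lamp is lit, namely $z_0$ or $z_0'$. Read from site $2h$, the word $\kappa_j$ lights $z_j$ and $z'_j$, and $\kappa_j^{-1}$ puts them out. By induction, the description of the path $e$ also holds for $w_j$, except that some of $z_1,z'_1,\dots,z_j,z'_j$ may be lit as well. In particular, at most $2c+1$ even lamps are ever lit.

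It remains to check that each position on $w_j$ belongs to one of the two pairs. Between $\kappa_j$ and $\kappa_j^{-1}$ both $z_j$ and $z'_j$ are lit, so this holds for either state of the odd lamps. Along $\kappa_j$, and along $\kappa_j^{-1}$ when $j\geq2$, the lamp $z_0$ is lit and the odd lamps are those of $\varphi(g)$. Along the suffix $\kappa_1^{-1}t^\delta$ of $w_1$, the lamp $z_0'$ is lit and the odd lamps are those of $\varphi(gs)$. The suffix $w_{j-1}$ of $w_j$ starts again from $\varphi(g)b$, and is covered by induction. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:runs}]
\emph{From runs to triangles.} Runs can be shifted in time and translated on the left. By compactness there is thus a run in $\Gamma$ indexed by $\ZZ$. We may assume that $g_0=1$ and that $p_{Ni+j}=(\beta_i,j)$ for $0\leq j<N$. Let $\beta_i$ be a block for the instruction $u^i$, with move $s_i$ and entry layer $\lambda_i$. Define
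\[ \hat x=x\circ\varphi,\quad \hat g_0=1,\quad \hat g_{i+1}=\hat g_is_i,\quad
\hat r_i=r_{Ni},\quad \hat p_i=x(g_{Ni}a_{\lambda_i,0}). \]
We claim that this is again a run in $\Gamma$, and that $\iota(\hat p_i)=u^i$.

The moves in the program of $u^i$ have product $bw(b')^{-1}=\varphi(s_i)$, so $g_{Ni}=\varphi(\hat g_i)$ for all $i$. Put $v=g_{Ni}$ and follow the program. Line~3 loads $x(vb)=\hat p_i$, and its tests force $\iota(\hat p_i)=u^i$. It then replaces the register by a successor of $\hat p_i$. Line~4 compares this successor with the tape at
\[ vbw=v\varphi(s_i)b'=g_{N(i+1)}a_{\lambda_{i+1},0}. \]
Hence $\hat p_i\to\hat p_{i+1}$.

Let $r$ be the register just after line~1. Line~2 forces $x(vbt)=r$, and line~5 loads this same cell, so $\hat r_{i+1}=r$. Line~1 performs the operation of $u^i$, with its parameter, on the register $\hat r_i$ and the symbol $x(v)=\hat x(\hat g_i)$. This is the remaining condition of Definition~\ref{def:run}, and the claim follows.

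The triangles of the blocks $\beta_i$ fit together into a strip of $\nu+1$ bi-infinite rows satisfying $R_2$ and $R_3$. The bottom row lists the tiles of the $\iota(p_i)$, and the top row lists those of the $\iota(\hat p_i)$. Repeating the argument with the new run, we can stack any number of strips. So there are triangles of every depth.

\smallskip
\emph{From triangles to tidy runs.} By K\H{o}nig's lemma there is a triangle $(d_{i,j})$ of infinite depth. For each $l\geq1$ we construct a tidy run, indexed by $0\leq i\leq N^{l-1}$, in which $\iota(p_i)$ has tile $d_{l\nu,i}$.

For $l=1$, take an instruction with operation $\op{skip}$ and tile $d_{0,0}$. Let $\beta$ be a block for it with all layers equal to $1$, whose triangle consists of rows $0,\dots,\nu$. Put $p_0=(\beta,0)$, $p_1=(\beta,1)$, $g_0=1$ and $g_1=b$, with any tape and a constant register.

Suppose the run for $l$ is given, and put $\ell=N^{l-1}$. Let $\beta_i$ be a block for $\iota(p_i)$ whose triangle is the one hanging from $d_{l\nu,i}$. We postpone the choice of the layers of its $N$ instructions, as they affect none of the conditions on a run. The new run is indexed by $0,\dots,N\ell$. It starts at $\varphi(g_0)$ and has control state $(\beta_i,j)$ at time $Ni+j$. Consecutive control states are joined by arrows, and the position at time $Ni$ is $\varphi(g_i)$.

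Choose the new tape $x'$ so that
\[ x'(\varphi(g_i))=x(g_i),\qquad x'(\varphi(g_i)a_{\lambda_i,0})=p_i,\qquad
x'(\varphi(g_i)a_{\lambda_i,0}\,t)=r_{i+1}, \]
where the last equation is for $i<\ell$. Cells of these three kinds are different. A cell of the second or third kind determines $(g_i,\lambda_i)$, and hence $i$, so there is no conflict. Let the register start the $i$-th block with value $r_i$. Let it become $r_{i+1}$ in line~1, then $p_i$ and $p_{i+1}$ in line~3, and $r_{i+1}$ again in line~5. All conditions of Definition~\ref{def:run} hold.

We now count visits. By Lemma~\ref{lem:detour} and inspection of the program, the position at a time $Ni+j$ with $0<j<N$ is binary and belongs to $(g_i,\lambda_i)$ or to $(g_{i+1},\lambda_{i+1})$. A position with no lit even lamp therefore occurs only at times $Ni$. It occurs at most $m$ times, since $\varphi$ is injective on $\Lambda$ and the old run is tidy. Any other position belongs to at most $2c+1$ of the distinct pairs $(g_i,\lambda_i)$. Each pair accounts for at most two blocks, so this position occurs at most $2N(2c+1)=m$ times.

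We can thus give different entry layers to the different visits to each position, and let each exit layer be the next entry layer. The new run is tidy and has the required tiles. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:pair}]
Suppose that $G$ is not virtually cyclic and contains neither $\ZZ^2$ nor a lamp pair. Let $R$ be any nilpotent normal subgroup, and view $M=R/[R,R]$ as a $G$-module. We claim that for $\tau\in G$ and $\alpha\in R$, the abelian group $\ZZ[\tau^{\pm1}]\bar\alpha\leq M$ is finitely generated.

If it is not, then no nonzero Laurent polynomial in $\tau$ with coefficients in $\{0,\pm1\}$ annihilates $\bar\alpha$, since the extreme coefficients of such a polynomial are units. So the sums $\sum_{i\in E}\tau^i\bar\alpha$ are distinct. Also $\tau^h\notin R$ for $h\neq0$, as otherwise $\tau^h-1$ would annihilate $\bar\alpha$. Since $K\leq R$, this makes $(\tau,\alpha)$ a lamp pair. The claim follows.

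Next, $G$ has no nontrivial torsion-free abelian normal subgroup. Indeed, let $\alpha\neq1$ lie in one. By the claim and the absence of $\ZZ^2$, each group $\ZZ[\tau^{\pm1}]\alpha$ is infinite cyclic. So $\tau\alpha\tau^{-1}=\alpha^{\pm1}$ for all $\tau\in G$. The quotient $G/\langle\alpha\rangle$ is infinite, finitely generated and virtually solvable, so it has an element of infinite order. The square of a lift of this element generates $\ZZ^2$ together with $\alpha$, a contradiction. In particular, $G$ is neither torsion-free solvable nor virtually polycyclic.

There remains the case where $R$ is nilpotent and $G/R$ is virtually polycyclic. Then $G/R$ is finitely presented, so $M$ is a finitely generated module. Moreover, $G/R$ is a product $\langle\tau_1\rangle\cdots\langle\tau_l\rangle$ of cyclic subgroups. Applying the claim to $\tau_l,\dots,\tau_1$ in turn shows that $M$ is finitely generated as a group. Then so is the nilpotent group $R$. Hence $G$ is virtually polycyclic, which we have excluded. \qed
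\end{proof}

\begin{proof}[of Proposition~\ref{prop:fg}]
Let $(\tau,\alpha)$ be a lamp pair, and apply Section~\ref{sec:walk} with $c$ the nilpotency class of $K$. Identify $J$ with $\{1,\dots,|J|\}$, and identify
\[ Y=[m]\times\{+,-\}\times\{1,2\} \]
with $\{0,\dots,4m-1\}$. A \emph{label} consists of one \emph{data bit} and, for each layer, a forward and a backward \emph{pointer} in $S\times[m]$. Fix $\omega>|J|$ and a surjection from $\{0,1\}^{\omega-4m}$ onto the labels. None of this depends on a tile set.

Define $\rho:\Gamma\to H$ by $\rho(t)=\tau^\omega$ and $\rho(a_\mu)=\alpha_\mu$. This is well defined because $U$ is sent into $K$, and it induces a homomorphism $\Lambda\to\bar H$. For $g\in G$ and $s\in S$ we write $gs$ for $g\rho(s)$.

\smallskip
\emph{Reading the tape.} Given $x\in\{0,1\}^G$, call $g$ \emph{marked} if $x(g)=1$ and $x(g\tau^j)=0$ for $0<j<4m$. The label of a marked cell $g$ is decoded from the bits $x(g\tau^j)$ with $4m\leq j<\omega$. For $g$ marked and $y\in Y$, write $\langle g,y\rangle$ for the head position $g\tau^y$. The marker ensures that different pairs give different positions. All automata below fix every head position that is not mentioned in their definition.

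A \emph{node} is a pair $(g,\lambda)$ with $g$ marked. There is a \emph{link} from $(g,\lambda)$ to the node $(gs,\lambda')$ if the forward pointer of the former is $(s,\lambda')$ and the backward pointer of the latter is $(s,\lambda)$. Each node has at most one outgoing and one incoming link. So there is an involution $A\in\RFA(G,2,1)$ which, for each such link and each $\epsilon\in\{1,2\}$, exchanges
\[ \langle g,(\lambda,+,\epsilon)\rangle\quad\text{and}\quad\langle gs,(\lambda',-,\epsilon)\rangle. \]

\smallskip
\emph{The generators.} Put $S'=\rho(S)\cup\{\alpha\}$. For $s\in S'$, let $C_s$ exchange $\langle g,y\rangle$ and $\langle gs,y+3\rangle$ for $y\in\{0,1,2\}$, whenever $g$ and $gs$ are both marked. For a local condition $V$ on marked cells and $\sigma\in\Alt(Y)$, let $\sigma_V$ send $\langle g,y\rangle$ to $\langle g,\sigma y\rangle$ whenever $g$ satisfies $V$.

Let $\mathcal H$ be generated by $A$, the $C_s$, and the $\sigma_V$ for the following finitely many conditions: `true', `$g$ has a given label', and `$gs^{-1}$ is marked' for $s\in S'$. Call $V$ \emph{available} if $\sigma_V\in\mathcal H$ for all $\sigma\in\Alt(Y)$. We have
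\[ \sigma_{\neg V}=\sigma_{\mathrm{true}}\,\sigma_V^{-1},\qquad
[\sigma_V,\sigma'_{V'}]=[\sigma,\sigma']_{V\wedge V'}. \]
As $\Alt(Y)$ is perfect, Boolean combinations of available conditions are available. For $s\in S'$ let $V^s$ be the condition `$gs$ is marked and satisfies $V$'. If $V'$ is the conjunction of $V$ and `$gs^{-1}$ is marked', then
\[ C_s\,(3\;4\;5)_{V'}\,C_s=(0\;1\;2)_{V^s}. \]
Conjugating by the elements $\sigma_{\mathrm{true}}$ shows that $V^s$ is available whenever $V$ is. All these steps produce words in the generators effectively.

\smallskip
\emph{The reduction.} Let a tile set be given. We may assume that it has a triangle of depth $\nu$, so that $P\neq\emptyset$. For a marked cell $g$ and $j\geq0$, define a bit which is $1$ exactly when the cells $g\alpha\tau^{\omega i}$, $0\leq i\leq j$, are all marked and the last one has data bit $1$. This is an available condition. By a surjection, decode sufficiently many of these bits into a \emph{record}, consisting of a symbol $\xi(g)\in P$ and elements $p(g,\lambda),r(g,\lambda)\in P$ for each layer $\lambda$.

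Call a node $(g,\lambda)$ \emph{valid} if it has an outgoing link, given by a pointer $(s,\lambda')$, and the two records describe a correct step of a run. That is, $s$ is the move of $\iota(p(g,\lambda))$, there is an arrow $p(g,\lambda)\to p(gs,\lambda')$, and $r(g,\lambda)$, $r(gs,\lambda')$, $\xi(g)$ satisfy the condition of Definition~\ref{def:run} for this instruction. For each $\lambda$, validity of $(g,\lambda)$ is an available condition on $g$.

Let $B$ exchange $\langle g,(\lambda,+,\epsilon)\rangle$ and $\langle g,(\lambda,-,\epsilon)\rangle$ at all valid nodes, for both values of $\epsilon$. For each layer this is an even permutation of $Y$ controlled by an available condition. Hence $T=BA$ lies in $\mathcal H$, and we can compute a word for it. By Theorem~\ref{thm:Kari}, it suffices to show that $T$ has infinite order exactly when there are triangles of every depth.

Suppose there are not. A sequence of consecutively linked valid nodes, starting at a cell $g$, gives a run in $\Gamma$. Its tape is $\gamma\mapsto\xi(g\rho(\gamma))$, completed arbitrarily at unmarked cells. By Proposition~\ref{prop:runs}, such sequences have bounded length, uniformly in $x$. An orbit of $\langle A,B\rangle$ alternates between following a link and crossing a valid node. So these orbits have bounded size, and $T$ has finite order.

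Conversely, suppose there are triangles of every depth, and take a long tidy run. For binary $g\in\Lambda$ let $\bar g$ be its image in $\bar H$. The elements
\[ \bar g\tau^j\quad\text{and}\quad\bar g\alpha\tau^{\omega i+j}
\qquad(g\text{ binary},\ i\geq0,\ 0\leq j<\omega) \]
are pairwise distinct by the definition of a lamp pair. Indeed, a lamp $(\mu,h')$ of $g=(E,h)$ contributes $\alpha_{\omega h'+\mu}$ with $0<\mu<\omega$, while the extra factor $\alpha$ contributes $\alpha_{\omega h}$ and so records $h$.

We can therefore choose a binary tape on $\bar H$ on which the $\bar g_i$ are marked and have any labels and records we like. As the pairs $(\bar g_i,\lambda_i)$ are distinct, we can link each one to the next and copy the run into the records. Pull this tape back to $H$ and extend it by zero to $G$. The path lifts to a long sequence of distinct, consecutively linked valid nodes, and $T$ advances a head with sign $+$ along it. Hence the orbits of $T$ have unbounded size, and $T$ has infinite order. \qed
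\end{proof}

\begin{proof}[of Theorem~\ref{thm:A}]
The second statement follows from Lemma~\ref{lem:pair}, Proposition~\ref{prop:fg}, Theorem~\ref{thm:BKS} and the embeddings noted in the preliminaries. For the first, finite $G$ is trivial. Otherwise $G$ is a disjoint union of cosets $\langle\tau\rangle u_1,\dots,\langle\tau\rangle u_l$ of an infinite cyclic subgroup. Merge the cells $\tau^iu_1,\dots,\tau^iu_l$ into a single cell $i$, and keep the coset of the head in the state. This embeds $\RFA(G,n,k)$ effectively in $\RFA(\ZZ,n^l,kl)$, and Theorem~\ref{thm:BKS} applies. \qed
\end{proof}

\section*{Appendix B: Decidability in derived length three}

Here we prove Theorem~\ref{thm:B}. Tapes are now indexed by quotients of the free group $F(a,t)$. We write elements of $L$ as $(E,h)$ with $E\subset\ZZ$ finite. The letter $a$ toggles the lamp at $h$, and $t$ increases the \emph{height} $h$ by one. The height is a homomorphism to $\ZZ$, and we use it on every group mapping to $L$.

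\subsection*{Gates}

For $r\geq1$ put $C_r=\langle t^iat^{-i}:|i|\leq r\rangle\leq L$. The \emph{$r$-gate} of a coset $gC_r$ is the finite set of edges $\{y,yt\}$ with $y\in gC_r$. A path \emph{crosses} a gate each time it traverses one of these edges, in either direction. A path in a group mapping to $L$ crosses a gate when its projection does.

We count crossings modulo two, in the manner of the Magnus embedding \cite{Ma} and of the walls in homology covers \cite{AGS}. Let $L_M=(\ZZ/2\ZZ)\wr(\ZZ/M\ZZ)$, and let $\bar C_r$ be the image of $C_r$ in $L_M$. Consider the finite group
\[ W_{r,M}=(\ZZ/2\ZZ)[L_M/\bar C_r]\rtimes L_M, \]
and map $F(a,t)$ to it by $a\mapsto(0,a)$ and $t\mapsto(\bar C_r,t)$. The first coordinate of the image of a word is the sum of the images of the gates crossed by its path from $1$.

\begin{lemma}\label{lem:gates}
\begin{enumerate}
\item A word of length at most $r$ which is trivial in $L$ is trivial in $W_{r,M}$.
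\item A word whose path crosses some $r$-gate an odd number of times is nontrivial in $W_{r,M}$ for all large $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
A closed path passes between heights $h$ and $h+1$ an even number of times. If it has length at most $r$, then any two of its vertices of height $h$ differ by an element of $C_r$. So all these passages use the same gate, which proves the first claim. For the second, every finite subset of $L$ injects into $L_M$ for large $M$. Thus the finitely many gates crossed by the path have distinct images. \qed
\end{proof}

A \emph{stage} is the image of $F(a,t)$ in a product of $L$ and finitely many groups $W_{r,M}$. A stage has decidable word problem, and it maps onto $L$ with finite kernel. For a stage $G'$, write $G'[r,M]$ for the stage with the additional factor $W_{r,M}$.

\subsection*{Periodic walks}

A \emph{walker} $\MM$ is a finite-state automaton, not necessarily reversible, which reads only its current cell and moves by elements of $\{1,a^{\pm1},t^{\pm1}\}$. It \emph{escapes} on a group if, on some tape, it has an infinite forward trajectory that never repeats a pair (position, state). By determinism, this is the same as visiting infinitely many cells.

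A \emph{transcript} is a bi-infinite sequence of pairs (state, symbol), in which each state is obtained from the preceding pair by the rule of $\MM$. The rule also gives a move $s_i$ at each time $i$. The transcript is \emph{consistent} in a group if the symbols at times $i<i'$ agree whenever $s_i\cdots s_{i'-1}=1$ in that group. A consistent transcript is a trajectory on some tape.

A \emph{certificate} is a consistent periodic transcript whose moves over one period have nonzero total height. A certificate proves that $\MM$ escapes, and it remains a certificate in any group with fewer relations. Up to the period, only finitely many pairs of times have equal heights. So certificates in a stage can be checked algorithmically.

The main step is a crossing sequence argument \cite{He}, with gates in place of the boundaries between cells.

\begin{lemma}\label{lem:pump}
If $\MM$ escapes on a stage $G'$, then for every $r\geq1$ there is an $M$ such that $\MM$ has a certificate in $G'[r,M]$.
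\end{lemma}

\begin{proof}
A path of bounded height in $L$ toggles only finitely many lamps, so it stays in a finite set. Hence $\eta=h$ or $\eta=-h$ is unbounded above on an escaping trajectory. Take initial segments ending at record values of $\eta$, translate them so that they end at $1$, and pass to a limit. We obtain a tape $x$ on $G'$ and a trajectory $(g_i,q_i)_{i\leq0}$ with no repeated pair, such that
\[ g_0=1,\qquad \eta(g_i)\leq0\quad\text{for all } i\leq0. \]
Its projection visits each finite subset of $L$ only finitely often. There is also a uniform bound on the number of times it crosses an $r$-gate. Call a gate \emph{odd} if this number is odd.

\smallskip
\emph{Choosing two gates.} For $l\geq1$ consider the finite set
\[ \{(E,h)\in L: |h|\leq l,\ E\subseteq[-l-r-1,\,l+r]\}. \]
The edges leaving it form a union of $r$-gates, and their endpoints satisfy $|h|\geq l$. The trajectory comes from outside this set and ends inside it, so one of these gates is odd. Thus there are odd gates with arbitrarily negative $\eta$.

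For each odd gate $e$, pick $y_e\in G'$ projecting into its coset. The \emph{type} of $e$ is the list, in order of time, of the triples $(y_e^{-1}g_i,q_i,x(g_i))$ for which the step from $i$ to $i+1$ crosses $e$. There are finitely many types. Fix an odd gate $e'$ whose type occurs with arbitrarily negative $\eta$. Choose $B$ such that $\eta(g_i)\geq-B$ from the start of the first crossing of $e'$ until time $0$. Then choose $e$ of the same type as $e'$, so low that $g=y_{e'}y_e^{-1}$ satisfies
\[ \delta:=\eta(g)>B. \]
We have $ge=e'$. The endpoints of the edges of $e$ satisfy $\eta\leq-\delta<-B$, so all crossings of $e$ precede all crossings of $e'$.

\smallskip
\emph{Pumping.} Each of the two gates is crossed $2d+1$ times, say. For $1\leq j\leq2d$, let $X_j$ be the segment of the trajectory between the $j$-th and $(j+1)$-th crossings of $e$. It begins at the time just after the former crossing, and ends at the time from which the latter is made. Define $X'_j$ likewise for $e'$. Let $Z$ be the segment between the last crossing of $e$ and the first crossing of $e'$.

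As the types agree, translation by $g$ takes the $j$-th crossing of $e$ to the $j$-th crossing of $e'$, with the same state and symbol. So the segments
\[ Z,\ gX_1,\ X'_2,\ gX_3,\ \dots,\ gX_{2d-1},\ X'_{2d} \]
follow one another according to the rule of $\MM$, and can be followed by $gZ$. Concatenate the translates of this list by all $g^l$, $l\in\ZZ$. This gives a periodic transcript, together with a path in $G'$. Its period has height $h(g)\neq0$.

Give \emph{index} $l$ to the times in $g^lZ$, in $g^lX_j$ for odd $j$, and in $g^lX'_j$ for even $j$. Put $e_l=g^le=g^{l-1}e'$. The construction gives the following facts.
\begin{enumerate}
\item[(a)] At a time of index $l$ and a position $y$, the symbol read is $x(g^{-l}y)$.
\item[(b)] At times of index $l$ we have $\eta\leq l\delta$. In $g^lX'_j$ we also have $\eta\geq l\delta-B>(l-1)\delta$.
\item[(c)] A step between two times whose indices lie in $\{l-1,l\}$ crosses $e_l$ if and only if it changes the index.
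\item[(d)] The endpoints of the edges of $e_l$ satisfy $\eta\geq(l-1)\delta-B>(l-2)\delta$. By (b), they are not visited at times of index at most $l-2$.
\end{enumerate}

Consider two times of equal height, with indices $l'<l$. We claim that the path between them crosses $e_l$ an odd number of times. By (b), the time of index $l$ does not lie in a segment $g^lX'_j$. Hence both times come no later than the end of $g^lZ$, and up to that moment all indices are at most $l$. The index changes by at most one in each step. By (c) and (d), a step between the two times therefore crosses $e_l$ exactly when it enters or leaves index $l$. This happens an odd number of times, as claimed.

By periodicity, only finitely many words label paths between two times of equal height. By Lemma~\ref{lem:gates}, we can choose $M$ so that all those joining times of different indices are nontrivial in $W_{r,M}$. If the word between two times is trivial in $G'[r,M]$, then these times have the same position in $G'$ and the same index. By (a) they read the same symbol. So the transcript is a certificate in $G'[r,M]$. \qed
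\end{proof}

\subsection*{The group}

\begin{proof}[of Theorem~\ref{thm:B}]
Enumerate all walkers as $\MM_1,\MM_2,\dots$, and put $G_0=L$ and $r_0=1$. Given the stage $G_{i-1}$ and the integer $r_{i-1}$, run the following two searches in parallel.
\begin{enumerate}
\item Search for $\ell$ such that every trajectory of $\MM_i$ on $G_{i-1}$ repeats a pair (position, state) within its first $\ell$ steps.
\item Search for $M$ and a certificate for $\MM_i$ in $G_{i-1}[r_{i-1},M]$.
\end{enumerate}
The property in the first search depends only on which words of length at most $\ell$ are trivial, so it can be checked. If $\MM_i$ does not escape on $G_{i-1}$, the first search succeeds by compactness. If it escapes, the second succeeds by Lemma~\ref{lem:pump}.

We act on whichever search finishes first. In the first case, put $G_i=G_{i-1}$ and $r_i=\max(\ell,r_{i-1}+1)$, and answer `no'. In the second case, put $G_i=G_{i-1}[r_{i-1},M]$ and $r_i=r_{i-1}+1$, and answer `yes'.

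Let $G$ be the image of $F(a,t)$ in the product of $L$ and all the factors ever added. It maps onto each $G_i$, so $\MM_i$ escapes on $G$ if the answer was `yes'. Every factor $W_{r,M}$ added after step $i$ has $r\geq r_i$. By Lemma~\ref{lem:gates}, the groups $G$ and $G_i$ then have the same relations of length at most $r_i$. So $\MM_i$ does not escape on $G$ if the answer was `no'. The construction is effective, and therefore escaping on $G$ is decidable.

Now let $T_1,\dots,T_l\in\RFA(G,n,k)$ be given. They generate a finite group if and only if every point has a finite orbit under the semigroup they generate. Indeed, finite semigroup orbits of bijections are group orbits. If all are finite, then by compactness their sizes are bounded by some $\ell$. The group then embeds in a power of $\Sym(\ell)$, and being finitely generated it is finite.

Add to the tape a second layer, whose symbols are maps $Q\to[l]$. Build a walker which repeats the following routine. In a simulated state $q$, it reads from the second layer which $T_j$ to apply. It visits the cells read by $T_j$, returning after each one, and then performs the move and the change of state of $T_j$. From any of its states the walker completes the routine in boundedly many steps. So if it escapes, some semigroup orbit is infinite. Conversely, by K\H{o}nig's lemma an infinite semigroup orbit contains an infinite directed path without repetitions. Writing the choices along this path on the second layer makes the walker escape. Hence finiteness of $\langle T_1,\dots,T_l\rangle$ is decidable, and the case $l=1$ is the torsion problem.

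Finally, $G$ is two-generated and maps onto $L$. It is residually finite, as a subgroup of a product of residually finite groups. In each factor, the words of height zero map into an extension of one elementary abelian $2$-group by another. Thus the kernel of $h:G\to\ZZ$ is metabelian of exponent dividing $4$. Its finitely generated subgroups are finite $2$-groups, so it is also locally nilpotent. The derived length of $G$ is at most three, and it is exactly three by Theorem~\ref{thm:A}. \qed
\end{proof}

\end{document}
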